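\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}
\parskip0.2cm

\title{A short proof of the linearization theorem\\ for Nambu structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dufour and Zung proved that Nambu structures can be linearized near
nondegenerate singular points, under suitable conditions. We give a shorter
proof. For singularities of Type 1, one elementary argument covers the formal,
analytic and smooth elliptic cases, and leaves no multiplying function. It uses
the Frobenius theorem over a sphere and one identity for averages over the
rotation group. Singularities of Type 2 are reduced directly to vector fields.
We also show that a diagonalizability assumption, implicit in the original
analytic result for Type 2, cannot be dropped.
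\end{abstract}

\section{Introduction}

Let $\Pi$ be a $q$-vector field on a manifold of dimension $n=p+q$, and write
$\{f_1,\dots,f_q\}=\Pi(df_1,\dots,df_q)$. One calls $\Pi$ a {\it Nambu tensor}
of order $q$ if it is invariant under all of its {\it Hamiltonian} vector
fields $\{f_1,\dots,f_{q-1},\cdot\,\}$. We assume throughout that $q\geq3$ and
that $\Pi$ is smooth, real analytic or holomorphic. Regular points are described
by the following result \cite{AG,Gautheron,Nakanishi}, which is now often taken
as the definition.

{\bf Theorem (regular normal form).} {\it A $q$-vector field $\Pi$, $q\geq3$, is
Nambu if and only if every point where $\Pi\neq0$ has local coordinates in which
$\Pi=\partial/\partial u_1\wedge\dots\wedge\partial/\partial u_q$.}

At a point $O$ where $\Pi$ vanishes, it has a linear part $\Pi^{(1)}$. We say
that $\Pi$ is {\it linearizable} if its coefficients are linear in some
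coordinates centered at $O$. After a linear change, these coordinates can be
taken tangent to the original ones, and then $\Pi=\Pi^{(1)}$. Formal
linearizability is the same property for the Taylor series of $\Pi$.

For a group of variables $x$, let $dx$ and $\partial x$ denote the exterior
products of all the $dx_i$ and of all the $\partial/\partial x_i$. Dufour and
Zung \cite{DZ} consider two kinds of linear part.

\underline{Type 1, nondegenerate}: the coordinates are $x=(x_1,\dots,x_{p-1})$
and $y=(y_1,\dots,y_{q+1})$, and
$$
\Pi^{(1)}=\Pi_Q:=i_{dQ}\,\partial y,\qquad
Q=\tfrac12\sum_a\epsilon_ay_a^2,\quad \epsilon_a=\pm1 .
$$
The point $O$ is {\it elliptic} if $Q$ is definite.

\underline{Type 2}: the coordinates are $t=(t_1,\dots,t_{q-1})$ and
$z=(z_1,\dots,z_{p+1})$, and $\Pi^{(1)}=\partial t\wedge X_B$, where $X_B$ is
the linear vector field $z\mapsto Bz$. If $\lambda_i$ are the eigenvalues of
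$B$, put
$$
\delta_k=\min\{\,|\langle m,\lambda\rangle-\lambda_i| \,:\,
m\in\mathbb Z_{\geq0}^{p+1},\ 2\leq|m|\leq2^k,\ 1\leq i\leq p+1\,\}.
$$
The matrix $B$ is {\it nonresonant} if all $\delta_k>0$. It satisfies
{\it Bryuno's condition} if moreover
$\sum_{k\geq1}2^{-k}\log(1/\delta_k)<\infty$. This is implied by the condition
$|\langle m,\lambda\rangle-\lambda_i|>C\exp(-|m|^{1-\epsilon})$ used in
\cite{DZ}.

\begin{thm}\label{thm:main}
Let $\Pi$ be a Nambu tensor of order $q\geq3$ which vanishes at $O$.

a) Suppose that $O$ is nondegenerate of Type 1. Then $\Pi$ is formally
linearizable. It is analytically linearizable if it is real or complex analytic,
and smoothly linearizable if it is smooth and $O$ is elliptic.

b) Suppose that $O$ is of Type 2 with $B$ nonresonant. If $\Pi$ is smooth, it is
smoothly linearizable. If $\Pi$ is analytic, it is analytically linearizable
provided that either $B$ is diagonalizable over $\mathbb C$ and satisfies
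Bryuno's condition, or $0$ lies outside the convex hull of the $\lambda_i$.
\end{thm}

This is the linearization theorem of \cite{DZ} (Theorem 1.2, detailed in
Theorems 5.1, 5.2 and 6.2; we refer to the 1997 preprint), with two differences.
First, the smooth and analytic assertions of a) are obtained there only up to
multiplication by a function. The function was removed in the published version
in the smooth case, and by Zung \cite{Zung} in the analytic case. Second, the
analytic part of Theorem 6.2 of \cite{DZ} does not state that $B$ is
diagonalizable, although its proof takes $B$ diagonal. For arbitrary $B$ that
assertion is false, as we show by an example in Section \ref{sec:type2}.

The earlier proofs of a) use different tools in different categories. In
\cite{DZ} the dual form of $\Pi$ is first decomposed by de Rham's division
theorem. The formal case is a normalization degree by degree, with repeated
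divisions, which ends with a theorem on integrable 1-forms \cite{Moussu}. The
smooth and analytic cases are sketched after Reeb \cite{Reeb} and Moussu
\cite{Moussu}. The analytic case also follows from the decomposition and
Malgrange's singular Frobenius theorem \cite{Malgrange}; see also
\cite[Chapter 6]{DZbook}. Zung \cite{Zung} derives the formal case from Levi
decomposition and the linearization of semisimple actions, and the full analytic
case from a rapidly convergent iteration.

Our proof of a) needs no division theorem, singular Frobenius theorem, Lie
algebra cohomology or iteration scheme. Like Reeb and \cite{DZ}, we pass to
polar coordinates, where the foliation is regular and has first integrals. The
rest comes from the identity
$$
g-\bar g=\sum T_{ab}L_{ab}\,g=\sum L_{ab}T_{ab}\,g ,
$$
where $\bar g$ is the mean of $g$ under rotations of $y$, the $L_{ab}$ are the
infinitesimal rotations, and the $T_{ab}$ are weighted means. The first equality
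shows that the first integrals descend to the original space. The second removes
the multiplying function. Both apply in the three categories.

For b) we claim no new idea. We use Kupka's phenomenon \cite{Kupka,Medeiros},
which is discussed at the end of \cite{DZ} and in \cite[Chapter 6]{DZbook}. It
replaces the division theorem and the theorem of Roussarie used in the original
proof. As in \cite{DZ}, we quote the classical linearization theorems for vector
fields. Some such input is unavoidable, since b) applied to $\partial t\wedge X$
linearizes the vector field $X$ up to a factor.

Section \ref{sec:prelim} recalls three classical facts, and Section
\ref{sec:linear} proves the identity above. Section \ref{sec:zero} describes the
zero set of a singularity of Type 1. Parts a) and b) are proved in Sections
\ref{sec:type1} and \ref{sec:type2}.

\section{Preliminaries}\label{sec:prelim}

Given a volume form $\Omega$ near $O$, the {\it co-Nambu form} of $\Pi$ is the
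$p$-form $\omega=i_\Pi\Omega$. Near a point where $\omega\neq0$, the regular
normal form gives
\begin{equation}\label{eq:regular}
\omega=h\,du_{q+1}\wedge\dots\wedge du_n,\qquad
d\omega=dh\wedge du_{q+1}\wedge\dots\wedge du_n .
\end{equation}
Hence, at every point and for every $(p-1)$-vector $A$,
\begin{equation}\label{eq:int}
i_A\omega\wedge\omega=0,\qquad i_A\omega\wedge d\omega=0 .
\end{equation}
These equations pass to Taylor series and to complexifications. They also pass
to pull-backs, because each $i_A\pi^*\omega$ is a linear combination of forms
$\pi^*(i_{A'}\omega)$. A function $G$ is a {\it first integral} of $\omega$ if
$dG\wedge\omega=0$.

We use the Morse lemma in its square root form (cf.\ \cite{Palais}). Let
$\epsilon$ be the diagonal matrix with entries $\epsilon_a$.

\begin{lem}\label{lem:morse}
Let $M(x,y)$ be a smooth, analytic or formal symmetric matrix with
$M(0)=\epsilon$. Define $P=(\epsilon M)^{1/2}$ by the binomial series. Then
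$P(0)=I$ and $\frac12y^TMy=Q(Py)$.
\end{lem}

{\it Proof}. The relation $S^T\epsilon=\epsilon S$ holds for $S=\epsilon M$,
hence for its powers and for $P$. So $P^T\epsilon P=\epsilon P^2=M$. $\Box$

The third fact is the Frobenius theorem over a sphere. Let $\theta$ range over
the real unit sphere $S^q$ and let $w=(w_1,\dots,w_p)$. Consider any one of the
following classes of functions of $(\theta,w)$:
\begin{itemize}
\item {\it smooth}: real smooth functions near $S^q\times\{0\}$ in
$S^q\times\mathbb R^p$;
\item {\it analytic}: complex smooth functions near $S^q\times\{0\}$ in
$S^q\times\mathbb C^p$ which are holomorphic in $w$;
\item {\it formal}: power series in $w$ with coefficients in
$C^\infty(S^q,\mathbb C)$.
\end{itemize}
Forms are built from these functions, the $dw_i$ and the forms on $S^q$.

\begin{lem}\label{lem:frob}
Let $\eta$ be a $p$-form in one of these classes which satisfies (\ref{eq:int})
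and equals $dw$ where $w=0$. Let $\theta_0\in S^q$ and let $\phi(w)$ be a real
polynomial. Then $\eta$ has a first integral $G$ in the same class with
$G(\theta_0,w)=\phi(w)$.
\end{lem}

{\it Proof}. The coefficient $u$ of $dw$ in $\eta$ is invertible. Contracting
$\eta/u$ with all the $\partial/\partial w_l$, $l\neq i$, gives up to sign a
1-form $\sigma_i=dw_i-\gamma_i$, where $\gamma_i$ contains no $dw_l$ and
vanishes for $w=0$. By (\ref{eq:int}) we have $\sigma_i\wedge\eta=0$, so
$\eta=u\,\sigma_1\wedge\dots\wedge\sigma_p$. We also have
$d\sigma_i\wedge\eta=\sigma_i\wedge d\eta=0$, which is the Frobenius condition
\begin{equation}\label{eq:frob}
d_\theta\gamma_i+\sum_l\gamma_l\wedge\partial\gamma_i/\partial w_l=0 .
\end{equation}
The first integrals of $\eta$ are the solutions of
$\nabla G:=d_\theta G+\sum_l\gamma_l\,\partial G/\partial w_l=0$.

In the smooth and analytic classes, the system $dw_i=\gamma_i(\theta,w)$ is thus
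completely integrable, and $w=0$ is a solution. Since $S^q$ is compact and
simply connected, continuation along paths gives, for all small $c$, a solution
$w(\theta,c)$ on the whole sphere with $w(\theta_0,c)=c$. By the dependence of
ordinary differential equations on initial data, $c\mapsto w(\theta,c)$ has an
inverse $c(\theta,w)$ in the given class. Take $G=\phi(c(\theta,w))$.

In the formal class, $\nabla$ preserves the ideal $(w)^N$ for each $N$. So it
defines a linear connection on the trivial bundle over $S^q$ with the
finite-dimensional fibre $\mathbb C[w]/(w)^N$. This connection is flat by
(\ref{eq:frob}), hence has a unique parallel section equal to $\phi$ at
$\theta_0$. By uniqueness, these sections are the truncations of a single series
$G$. $\Box$

\section{Linear Nambu structures of Type 1}\label{sec:linear}

The linear Hamiltonian vector fields of $\Pi_Q$ are spanned by
$$
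L_{ab}=\epsilon_ay_a\,\partial/\partial y_b-\epsilon_by_b\,\partial/\partial y_a,
\qquad a<b .
$$
They preserve $x$ and $Q$ and have zero divergence. For any function $g$,
\begin{equation}\label{eq:L}
dx\wedge dQ\wedge dg=\sum_{a<b}(L_{ab}\,g)\;dx\wedge dy_a\wedge dy_b .
\end{equation}

Assume in the rest of this section that all $\epsilon_a=1$. The principal
logarithm is defined almost everywhere on $SO(q+1)$ and is bounded. It sends the
Haar probability measure to a measure $\mu$ with bounded support on the
antisymmetric matrices $\xi=(\xi_{ab})$. Put
$$
\bar g(x,y)=\int g(x,e^{\xi}y)\,d\mu(\xi),\qquad
T_{ab}\,g(x,y)=\int\!\!\int_0^1\xi_{ab}\,g(x,e^{s\xi}y)\,ds\,d\mu(\xi).
$$
Thus $\bar g$ is the mean of $g$ over all rotations, and $L_{ab}\,\bar g=0$.
Rotations preserve real spheres and complex balls. Therefore these operators act
on smooth germs, on holomorphic germs, and on smooth functions defined only for
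real $y\neq0$. They preserve the homogeneous polynomials in $y$ of each degree,
so they also act on formal series.

The next lemma is the usual homotopy formula for a compact connected group.

\begin{lem}\label{lem:avg}
For all these functions,
$\displaystyle g-\bar g=\sum_{a<b}T_{ab}L_{ab}\,g=\sum_{a<b}L_{ab}T_{ab}\,g$.
\end{lem}

{\it Proof}. The vector field $L=\sum_{a<b}\xi_{ab}L_{ab}$ is $y\mapsto-\xi y$,
and it commutes with its own flow. So, writing $g_s(x,y)=g(x,e^{s\xi}y)$, we have
$-\partial g_s/\partial s=(Lg)_s=L(g_s)$. Integrate in $s$ and $\xi$. $\Box$

\section{The zero set of a nondegenerate singularity of Type 1}\label{sec:zero}

Let $\Pi^{(1)}=\Pi_Q$, with any signs $\epsilon_a$. Choose
$\Omega=\pm dx\wedge dy$ so that the linear part of $\omega$ is $dx\wedge dQ$.
Give weight $1$ to the $y_a$ and $dy_a$, and weight $0$ to the $x_l$ and $dx_l$.
Denote by $\omega_j$ the part of weight $j$ in the Taylor expansion of $\omega$
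with respect to $y$. Its coefficients are polynomials in $y$ depending on $x$.

\begin{prop}\label{prop:zero}
After a smooth (respectively analytic) change of coordinates tangent to the
identity, the expansion of $\omega$ is $dx\wedge dQ+\omega_3+\omega_4+\cdots$.
\end{prop}

{\it Proof}. Consider the functions
$$
\ell_a=(-1)^{a-1}\epsilon_a\{y_1,\dots,\widehat{y_a},\dots,y_{q+1}\}
=y_a+\mbox{higher order terms}.
$$
The map $\ell=(\ell_a)$ has rank $q+1$ near $O$. We claim that $\Pi$ vanishes
wherever $\ell$ does.

Suppose instead that $\ell(m)=0$ and $\Pi(m)\neq0$. Near $m$ write
$\Pi=V_1\wedge\dots\wedge V_q$, and let $v_i$ be the $y$-component of $V_i$. Up
to sign, the $\ell_a$ are the components of $v_1\wedge\dots\wedge v_q$. So the
$v_i(m)$ are linearly dependent, and after a constant linear change of the $V_i$
we may assume $v_1(m)=0$. All first derivatives of $v_1\wedge\dots\wedge v_q$ at
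$m$ then have the form $v\wedge v_2(m)\wedge\dots\wedge v_q(m)$. Such
$q$-vectors form a space of dimension at most $2$. As $\ell$ has rank $q+1>2$,
this is a contradiction.

Take the $\ell_a$ as the new $y_a$. Now the coefficients of $\omega$ vanish for
$y=0$, and each term of $\omega$ contains some $dy_a$, since there are only
$p-1$ variables $x_l$. So the expansion begins with
$$
\omega_2=dx\wedge\alpha,\qquad \alpha=\sum M_{ab}(x)\,y_b\,dy_a,\qquad
M(0)=\epsilon .
$$
The part of weight $4$ in $i_{\partial x}\omega\wedge d\omega=0$ gives
$\alpha\wedge d_y\alpha=0$. For fixed small $x$, the 2-form $d_y\alpha$ is
constant, while $\alpha$ runs through all covectors as $y$ varies. Since
$q+1\geq3$, this forces $d_y\alpha=0$. Thus $M$ is symmetric and
$\omega_2=dx\wedge d(\frac12y^TMy)$. The change $y\mapsto P(x)y$ of Lemma
\ref{lem:morse} preserves weights and turns $\omega_2$ into $dx\wedge dQ$.
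$\Box$

\section{Nondegenerate singularities of Type 1}\label{sec:type1}

Let $\Pi^{(1)}=\Pi_Q$. We treat three cases together: $\Pi$ is smooth and $Q$ is
definite; $\Pi$ is analytic; $\Pi$ is replaced by its Taylor series. Functions
and coordinates are smooth, analytic or formal accordingly. Theorem
\ref{thm:main} a) is the combination of the two theorems of this section.

\begin{thm}\label{thm:factor}
There are coordinates in which $\omega=h\,dx\wedge dQ$ with $h(0)\neq0$.
Equivalently, $\Pi=f\,\Pi_Q$ with $f(0)\neq0$.
\end{thm}

{\it Proof}. Start from the coordinates of Proposition \ref{prop:zero}. (In the
formal case, apply it before taking Taylor series.) We will construct first
integrals of $\omega$ of the form
\begin{equation}\label{eq:FH}
F_l=x_l+O(|y|)\quad(1\leq l\leq p-1),\qquad H=Q+O(|y|^3).
\end{equation}
For this we may assume that all $\epsilon_a=1$. In the smooth case, change the
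signs of $\omega$ and $Q$ if necessary. In the other cases, complexify and
multiply $y_a$ by $\sqrt{-1}$ whenever $\epsilon_a=-1$. If $\omega$ was real, we
recover real solutions by returning to the original coordinates and taking the
real parts of the Taylor coefficients of $F_l$ and $H$.

\underline{Step 1: first integrals in polar coordinates}. Let $w=(x,r)$ and
$\pi(\theta,x,r)=(x,r\theta)$, where $r$ varies in a full neighborhood of $0$.
The pull-back of a form of weight at least $3$ is divisible by $r^2$. Hence
$\pi^*\omega=r\eta$, with $\eta=dx\wedge dr$ where $r=0$. The equations
(\ref{eq:int}) hold for $r\eta$, and after cancelling $r^2$ they hold for
$\eta$. Apply Lemma \ref{lem:frob} with $\phi=x_l$ or $\phi=r^2/2$. We get a
function $G$ with $dG\wedge\pi^*\omega=0$.

Let $\sum_jG_j$, with $G_j=r^jg_j(\theta,x)$, be the Taylor expansion of $G$ in
$r$. Taking $r>0$, we regard $G_j$ as a function of $x$ and of real $y\neq0$,
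homogeneous of degree $j$ in $y$. (In the formal case it is a power series in
$x$ whose coefficients are such functions of $y$.) The part of weight $j+2$ in
$\pi^*\omega\wedge dG=0$ reads
\begin{equation}\label{eq:rec}
dx\wedge dQ\wedge dG_j=-\sum_{k<j}\omega_{j+2-k}\wedge dG_k .
\end{equation}
If $G_k=0$ for all $k<j$, then (\ref{eq:L}) and (\ref{eq:rec}) give
$L_{ab}G_j=0$, so $g_j(\theta,x)=g_j(\theta_0,x)$. It follows that $G=x_l+O(r)$
or $G=r^2/2+O(r^3)$, according to the choice of $\phi$.

The involution $\tau(\theta,x,r)=(-\theta,x,-r)$ satisfies $\pi\circ\tau=\pi$.
Replace $G$ by $(G+G\circ\tau)/2$, which is a first integral with the same
leading term. Then $g_j(-\theta,x)=(-1)^jg_j(\theta,x)$.

\underline{Step 2: each $G_j$ is a polynomial in $y$}. We have
$\bar G_j=c_j(x)|y|^j$, where $c_j$ is the mean of $g_j$ over the sphere. This
mean is zero for odd $j$, so $\bar G_j$ is always a polynomial. If the $G_k$
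with $k<j$ are polynomials, then so are the $L_{ab}G_j$, by (\ref{eq:L}) and
(\ref{eq:rec}). By Lemma \ref{lem:avg}, so is
$$
G_j=\bar G_j+\sum T_{ab}L_{ab}\,G_j .
$$

\underline{Step 3: $G$ descends to the variables $(x,y)$}. By Step 2 and
(\ref{eq:rec}), $\sum G_j$ is a formal first integral of $\omega$. In the formal
case nothing more is needed.

In the analytic case, Cauchy's inequalities in $r$ give $C,\rho>0$ such that
$|G_j(x,y)|\leq C(|y|/\rho)^j$ for all $j$, all small $x$ and all real $y$. For
complex $y$ we have
$$
G_j(x,y)=\frac{2^j}{2\pi}\int_0^{2\pi}e^{ijs}\,
G_j\Big(x,\frac{e^{-is}y+e^{is}\bar y}{2}\Big)\,ds ,
$$
as one sees by expanding the homogeneous polynomial under the integral. (Here
$\bar y$ is the complex conjugate.) The last argument is real and of norm at
most $|y|$. So $|G_j(x,y)|\leq C(2|y|/\rho)^j$, and $\sum G_j$ converges for
$|y|<\rho/2$.

In the smooth case, Taylor's formula gives
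$G-\sum_{j\leq N}G_j=r^{N+1}R_N(\theta,x,r)$ with $R_N$ smooth. For $r>0$, the
field $\partial/\partial y_a$ is $\theta_a\,\partial/\partial r$ plus $1/r$
times a vector field on the sphere. So all derivatives of order at most $N$ of
this remainder with respect to $(x,y)$ are $O(|y|)$, and its extension by zero
to $y=0$ is of class $C^N$. As $N$ is arbitrary, $G$ is a smooth function of
$(x,y)$.

We have thus obtained the first integrals (\ref{eq:FH}).

\underline{Step 4: conclusion}. Return to the original signs $\epsilon_a$, and
take the $F_l$ as the new $x_l$. By Taylor's formula, $H=\frac12y^TM(x,y)y$ with
$M$ symmetric and $M(0)=\epsilon$. By Lemma \ref{lem:morse} we can change $y$ so
that $H=Q$. The equations $dx_l\wedge\omega=0$ now give
$\omega=dx\wedge\sum\alpha_b\,dy_b$, and $dQ\wedge\omega=0$ gives
$\epsilon_1y_1\alpha_b=\epsilon_by_b\alpha_1$. So $\alpha_1$ vanishes for
$y_1=0$. Writing $\alpha_1=\epsilon_1y_1h$, we get $\omega=h\,dx\wedge dQ$.
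Finally $h(0)\neq0$, because the linear part of $\omega$ is not zero. $\Box$

\begin{thm}\label{thm:nofactor}
If $f(0)\neq0$, then $\Pi=f\,\Pi_Q$ is linearizable.
\end{thm}

{\it Proof}. Put $g=1/f$. The second equality of Lemma \ref{lem:avg} provides
functions $\bar g$ and $h_{ab}$ with
$$
g=\bar g+\sum L_{ab}\,h_{ab},\qquad L_{ab}\,\bar g=0 .
$$
Here the signs $\epsilon_a$ are handled as in the previous proof: that reduction
multiplies each $L_{ab}$ by a nonzero constant, and we can again take real
parts. Note that $\bar g(0)=g(0)\neq0$.

We apply Moser's method \cite{Moser}. The vector field $Y=\sum h_{ab}L_{ab}$
vanishes at $0$, preserves $x$ and $Q$, and has divergence $g-\bar g$. Let
$g_s=\bar g+s(g-\bar g)$, and let $\psi_s$ be the flow of the time-dependent
field $-Y/g_s$. Since $Y(0)=0$, this flow exists for $0\leq s\leq1$, as a germ
or jet by jet. With $\Omega_0=\pm dx\wedge dy$ we have
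$$
\frac{d}{ds}\,\psi_s^*(g_s\Omega_0)
=\psi_s^*\big((g-\bar g-{\rm div}\,Y)\,\Omega_0\big)=0 .
$$
So $\psi_1$ pulls $g\,\Omega_0$ back to $\bar g\,\Omega_0$, and it preserves
$dx\wedge dQ$. Since $\Pi$ is determined by $i_\Pi(g\,\Omega_0)=dx\wedge dQ$, we
get $\psi_1^*\Pi=\Pi_Q/\bar g$.

We may therefore assume $\Pi=\Pi_Q/\bar g$. Put
$u=(\bar g/\bar g(0))^{1/(q-1)}$ and $y'=uy$. Every bracket containing an $x_l$
vanishes. So does every bracket containing $u$, because $L_{ab}\,u=0$. Hence
$$
\{y'_1,\dots,\widehat{y'_a},\dots,y'_{q+1}\}
=\frac{u^q}{\bar g}\,(-1)^{a-1}\epsilon_ay_a
=\frac{(-1)^{a-1}\epsilon_a}{\bar g(0)}\,y'_a ,
$$
and $\Pi$ is linear in the coordinates $(x,y')$. $\Box$

{\it Remark}. The first half of this proof is a version with parameters of the
isochore Morse lemma \cite{Vey,CV}, which Zeiser \cite{Zeiser} applied to Nambu
structures with $p=1$. The final rescaling also appears in \cite{Zung}. That
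paper asks, in its last section, whether Moser's method can be used in the
analytic case. The difficulty raised there is analyticity at the singular locus,
and this is automatic for the operators $T_{ab}$.

\section{Nondegenerate singularities of Type 2}\label{sec:type2}

\begin{thm}\label{thm:kupka}
Let $\Pi^{(1)}=\partial t\wedge X_B$ with ${\rm tr}\,B\neq0$. There are smooth
(respectively analytic) coordinates in which $\Pi=\partial t\wedge X$, where $X$
is a vector field in the variables $z$ alone, with linear part $X_B$.
\end{thm}

{\it Proof}. Take $\Omega=dt\wedge dz$. Then $d\omega(O)=({\rm tr}\,B)\,dz\neq0$,
so the points where $\omega\neq0$ are dense near $O$. At these points,
(\ref{eq:regular}) shows that $d\omega$ is decomposable and that
$\ker d\omega\subset\ker\omega$. By continuity, both facts hold in a whole
neighborhood of $O$. Thus $\ker d\omega$ is a distribution of rank $q-1$, and it
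is involutive because $d\omega$ is closed.

By the Frobenius theorem we can change $z$ by higher order terms so that
$\ker d\omega$ is spanned by the $\partial/\partial t_j$. These fields
annihilate both $\omega$ and $d\omega$. Hence $\omega$ is a $p$-form in the
$p+1$ variables $z$ alone, that is, $\omega=i_X\,dz$ with $X=X(z)$.

In these coordinates $\Omega=g\,dt\wedge dz$ with $g(0)=1$. Replacing $t_1$ by
$\int_0^{t_1}g\,dt_1$ makes $\Omega=dt\wedge dz$ and leaves the expression of
$\omega$ unchanged. So $\Pi=\partial t\wedge X$. All the changes were tangent to
the identity, so the linear part of $X$ is $X_B$. $\Box$

{\it Proof of Theorem \ref{thm:main} b)}. If the trace of $B$ were zero, then
$\lambda_1=\lambda_1+\sum_i\lambda_i$ would be a resonance. So Theorem
\ref{thm:kupka} applies, and it remains to linearize $X$ by a change of $z$.
This is done by the following classical theorems. A germ of vector field $X$
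with $X(0)=0$ and nonresonant linear part $X_B$ is conjugate to $X_B$:
\begin{itemize}
\item smoothly, if $X$ is smooth (Sternberg \cite{Sternberg});
\item analytically, if $X$ is analytic and $B$ is diagonalizable over
$\mathbb C$ and satisfies Bryuno's condition (Bryuno \cite{Bryuno});
\item analytically, if $X$ is analytic and $0$ is outside the convex hull of the
$\lambda_i$ (Poincar\'e, see \cite[\S5]{IY}).
\end{itemize}
In the analytic cases the conjugacy tangent to the identity is unique, so it is
real when $X$ is real. $\Box$

Jordan blocks are known to cause divergence for vector fields even when the
eigenvalues are Diophantine (see \cite{YG}). The same happens for Nambu tensors.

{\bf Example}. For $N\geq2$, let $k_N$ be the integer part of $(N-1)/\sqrt2$,
and put $e_N=N-1-\sqrt2\,k_N$, so that $0<e_N<\sqrt2$. With
$\partial_i=\partial/\partial z_i$, define
$$
X_0=z_1\partial_1+(z_1+z_2)\partial_2-\sqrt2\,z_3\partial_3,\qquad
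h=\sum_{N\geq2}z_2^Nz_3^{k_N},\qquad X=X_0+(z_4+h)\partial_4 .
$$
Then $\Pi=\partial t\wedge X$ is an analytic Nambu tensor of Type 2, with
eigenvalues $1,1,-\sqrt2,1$. For $|m|\geq2$, each number
$\langle m,\lambda\rangle-\lambda_i$ equals $a-b\sqrt2$ with integers
$(a,b)\neq(0,0)$ and $|a|,|b|\leq|m|$. Since $|a^2-2b^2|\geq1$, its modulus is
at least $1/(3|m|)$. So the Diophantine condition of \cite{DZ} holds.

Suppose that an analytic map tangent to the identity linearizes $\Pi$. All
Hamiltonian fields of $\Pi^{(1)}$ are tangent to $z_4=0$. So all Hamiltonian
fields of $\Pi$, and in particular $X=\{t_1,\dots,t_{q-1},\cdot\,\}$, are
tangent to an analytic hypersurface $z_4=\varphi(t,z_1,z_2,z_3)$. This means
that $(X_0-1)\varphi=h$.

Set $t=0$. The operator $X_0-1$ preserves the degree in $(z_1,z_2)$ and the
degree in $z_3$. In bidegree $(N,k_N)$ it equals $e_N+z_1\partial_2$, whose
inverse is $\sum_{j=0}^N(-1)^je_N^{-j-1}(z_1\partial_2)^j$. Hence the
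coefficient of $z_1^Nz_3^{k_N}$ in $\varphi$ is $(-1)^NN!/e_N^{N+1}$. This
monomial has degree less than $2N$, so $\varphi$ diverges. Therefore $\Pi$ is
not analytically linearizable.

\end{document}
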